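\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title[Hausdorff dimension of plane sections]{A short proof of Mattila's theorem on the Hausdorff dimension of plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mattila showed that if a family of orthogonal projections $P_\lambda:\Rn\to\R^m$ satisfies an $L^2$ bound on $s$-dimensional Frostman measures, $s>m$, then the typical sections $A\cap P_\lambda^{-1}\{u\}$ of an $s$-dimensional set with positive lower density have dimension $s-m$. We derive this from scaling and one application of the Cauchy--Schwarz inequality. A separate argument with random translations removes the lower density assumption without strengthening the hypothesis on the projections. The results on product sets and on intersections $A\cap(g(B)+z)$ follow in the same way.
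\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\Rn$ be measurable with positive and finite $s$-dimensional Hausdorff measure, and let $s>m$. By the theorems of Marstrand \cite{M} and Mattila \cite{M1}, almost every orthogonal projection $P:\Rn\to\R^m$ maps $A$ onto a set of positive Lebesgue measure, and positively many of the sections $A\cap P^{-1}\{u\}$ have dimension $s-m$. The first statement can be proved by bounding the $L^2$ norms of projected measures, as Kaufman did in \cite{Ka}, and such bounds are known for many smaller families $P_\lambda$, $\lambda\in\Lambda$. The main theorem of Mattila's paper \cite{M5} says that for an arbitrary family the $L^2$ bound implies the statement about sections, provided that $A$ has positive lower density.

In Section \ref{sections} we give a short proof of this theorem. The closest earlier arguments are the original one and its later version in \cite{M6}, which follows Harris \cite{H}. Both have two stages. First one shows that, almost everywhere,
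\begin{equation}\label{old}
\lim_{r\to0}\liminf_{\delta\to0}r^{-t}\delta^{-m}\mu(\{y\in B(x,r):|P_\lambda(y-x)|\le\delta\})=0
\end{equation}
for $t<s-m$, where $\mu$ is a restriction of $\Ha^s$ to a subset of $A$. This is done by mollification in \cite{M5} and by the Hardy--Littlewood maximal theorem in \cite{M6}. Then a density lemma going back to Marstrand, \cite[Lemma 3.2]{M5}, converts \eqref{old} into a dimension bound. We need neither stage. We cover a section by cubes, bound the density of the projected measure by the sum of the contributions of these cubes, and apply the Cauchy--Schwarz inequality to that sum.

Mattila conjectured in \cite{M5} that the lower density assumption is unnecessary. In \cite{M6} he dispensed with it at the price of a stronger hypothesis, in which the $L^2$ bound must be proportional to the total mass of the measure. In Section \ref{nodensity} we remove it under the original hypothesis, both for single sets and, as regards the lower bound, for products. We have not seen this in the literature. Section \ref{intersections} contains the application to intersections. The proof in Section \ref{sections} does not depend on these two sections.

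Several ingredients are borrowed. The rescaling, the summation over dyadic scales, and the observation that an open cover of a compact section also covers the nearby sections are all in \cite{M5}. The Cauchy--Schwarz step is a discrete form of Frostman's energy method, familiar from flows on trees, see \cite{L}. Energies of sliced measures were used for plane sections in \cite{M1} and \cite{Or}, and a dyadic $L^2$ proof of the projection theorem was given in \cite{LM}. Improving an inequality by testing it on sums of random translates is a classical device, see \cite{S}. For background we refer to the books \cite{M3} and \cite{M4}.

\section{Preliminaries}

We write $\Le^m$ for Lebesgue measure, $\Ha^s$ for Hausdorff measure, $\dim$ for Hausdorff dimension and $B(x,r)$ for a closed ball. The non-zero finite Borel measures with compact support in $A$ form the set $\mathcal M(A)$. The image of $\mu$ under a map $f$ is $f_\sharp\mu$, and its restriction to a set $Q$ is $\mu_Q$. We say that $\mu\in\mathcal M(\Rn)$ is \emph{$s$-Frostman with constant $L$} if $\mu(B(x,r))\le Lr^s$ for all $x\in\Rn$ and $r>0$. Constants implicit in $\lesssim$ never depend on the scale or on the cube under consideration.

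The lower density of $A$ at $x$ is
$$\theta^s_*(A,x)=\liminf_{r\to0}(2r)^{-s}\Ha^s(A\cap B(x,r)).$$
If $A$ is $\Ha^s$ measurable and $\Ha^s(A)<\infty$, then the corresponding upper limit is finite for $\Ha^s$ almost all $x\in A$, and the restriction of $\Ha^s$ to $A$ is a Radon measure, see \cite[Theorem 6.2 and Chapter 1]{M3}.

For a finite Borel measure $\nu$ on $\R^m$ and every $u\in\R^m$ put
$$D(\nu,u)=\limsup_{k\to\infty}\frac{\nu(B(u,1/k))}{\Le^m(B(u,1/k))},$$
where $k$ runs through the integers. For $\Le^m$ almost all $u$ this is a limit and equals the usual derivative of $\nu$. When $\nu\ll\Le^m$, it is the density of $\nu$, see \cite[Theorem 2.12]{M3}.

For $j=0,1,\dots$ we use the overlapping cubes
$$\Q_j=\{2^{-j}(z+[0,2]^n):z\in\mathbb Z^n\}.$$
Each set of diameter at most $2^{-j}$ is contained in one of them, and no point belongs to more than $3^n$ of them.

\section{Dimension of plane sections}\label{sections}

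The setting is that of \cite{M5}. We are given a compact metric space $\Lambda$, a finite non-zero Borel measure $\omega$ on it, and orthogonal projections $P_\lambda:\Rn\to\R^m$ depending continuously on $\lambda\in\Lambda$. For a finite Borel measure $\mu$ on $\Rn$, the function $(\lambda,u)\mapsto D(P_{\lambda\sharp}\mu,u)$ is Borel by Fubini's theorem, and we set
$$E(\mu)=\iint D(P_{\lambda\sharp}\mu,u)^2\,d\Le^mu\,d\omega\lambda.$$
We shall use the following consequence of Fubini's theorem. If $P_{\lambda\sharp}\mu\ll\Le^m$ for $\omega$ almost all $\lambda$, and $F\ge0$ is an $\omega\times\Le^m$ integrable Borel function, then
\begin{equation}\label{transfer}
D(P_{\lambda\sharp}\mu,P_\lambda x)>0\quad\text{and}\quad F(\lambda,P_\lambda x)<\infty
\end{equation}
for $\mu\times\omega$ almost all $(x,\lambda)$.

\begin{thm}[Mattila, {\cite[Theorem 3.1]{M5}}]\label{main}
Let $s>m$ and $C<\infty$. Assume that every $s$-Frostman measure $\mu\in\mathcal M(B(0,1))$ with constant $1$ satisfies
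\begin{equation}\label{hyp}
P_{\lambda\sharp}\mu\ll\Le^m\ \text{for $\omega$ almost all $\lambda$,}\quad\text{and}\quad E(\mu)\le C.
\end{equation}
Let $A\subset\Rn$ be an $\Ha^s$ measurable set such that $0<\Ha^s(A)<\infty$ and $\theta^s_*(A,x)>0$ at $\Ha^s$ almost every $x\in A$. Then
\begin{equation}\label{c1}
\dim A\cap P_\lambda^{-1}\{P_\lambda x\}=s-m
\end{equation}
for $\Ha^s\times\omega$ almost all $(x,\lambda)\in A\times\Lambda$, and
\begin{equation}\label{c2}
\Le^m(\{u\in\R^m:\dim A\cap P_\lambda^{-1}\{u\}=s-m\})>0
\end{equation}
for $\omega$ almost all $\lambda\in\Lambda$.
\end{thm}

\begin{proof}
Suppose that $\nu\in\mathcal M(B(a,r))$ is $s$-Frostman with constant $L$, and let $T(x)=(x-a)/r$. Then \eqref{hyp} applies to $\nu'=L^{-1}r^{-s}T_\sharp\nu$. So for almost all $\lambda$ the measure $P_{\lambda\sharp}\nu$ is absolutely continuous, with density $Lr^{s-m}D(P_{\lambda\sharp}\nu',(u-P_\lambda a)/r)$. Squaring and integrating gives
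\begin{equation}\label{scale}
E(\nu)\le CL^2r^{2s-m}.
\end{equation}

Up to an $\Ha^s$ null set, $A$ is a countable union of compact sets $K$ of positive measure, for each of which there is $b>0$ with
\begin{equation}\label{reg}
br^s\le\Ha^s(A\cap B(x,r))\le b^{-1}r^s\quad\text{for }x\in K,\ 0<r\le1.
\end{equation}
Fix one such $K$ and let $\mu$ be the restriction of $\Ha^s$ to $K$. It suffices to prove \eqref{c1} for $\mu\times\omega$ almost all $(x,\lambda)$. By the right inequality in \eqref{reg}, $\mu$ is $s$-Frostman. By the left one, only $\lesssim2^{js}$ cubes of $\Q_j$ meet $K$: if we pick a point of $K$ in each of them, the balls of radius $2^{-j}$ about these points have bounded overlap, and each contains a part of $A$ of measure at least $b2^{-js}$. Hence \eqref{scale} yields
\begin{equation}\label{sum}
\sum_{Q\in\Q_j}E(\mu_Q)\lesssim2^{js}\,2^{-j(2s-m)}=2^{-j(s-m)}.
\end{equation}
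The inequality $\ge$ in \eqref{c1} now follows from Lemma \ref{cs} below.

The inequality $\le$ is classical, see \cite[Theorem 7.7]{M3}. We recall the argument because it also settles the joint measurability. For each $k$ cover $A$ by balls $B_{k,i}$ of radii $r_{k,i}\le1/k$ with $\sum_ir_{k,i}^s\lesssim1$, and put
$$F(\lambda,u)=\liminf_{k\to\infty}\sum_ir_{k,i}^{s-m}\chi_{P_\lambda(B_{k,i})}(u).$$
Then $\Ha^{s-m}(A\cap P_\lambda^{-1}\{u\})\lesssim F(\lambda,u)$, and $F$ is integrable by Fatou's lemma. So \eqref{transfer} completes the proof of \eqref{c1}.

Finally, for almost all $\lambda$, \eqref{c1} holds for all $x$ in a compact set of positive $\mu$ measure. By absolute continuity the projection of this set has positive Lebesgue measure, which gives \eqref{c2}.
\end{proof}

\begin{lm}\label{cs}
Let $\gamma>0$, $\mu\in\mathcal M(\Rn)$ and $K=\spt\mu$. If $P_{\lambda\sharp}\mu\ll\Le^m$ for $\omega$ almost all $\lambda$ and $\sum_{Q\in\Q_j}E(\mu_Q)\lesssim2^{-j\gamma}$ for $j\ge0$, then
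$$\dim K\cap P_\lambda^{-1}\{P_\lambda x\}\ge\gamma\quad\text{for $\mu\times\omega$ almost all }(x,\lambda).$$
\end{lm}

\begin{proof}
Let $0<t<\gamma$. By assumption the function
$$S(\lambda,u)=\sum_{j\ge0}2^{jt}\sum_{Q\in\Q_j}D(P_{\lambda\sharp}\mu_Q,u)^2$$
is integrable. In view of \eqref{transfer}, it is enough to show that $\Ha^t(K\cap P_\lambda^{-1}\{u\})>0$ whenever $D(P_{\lambda\sharp}\mu,u)>0$ and $S(\lambda,u)<\infty$, and then to let $t\to\gamma$ along a sequence.

Suppose that $\Ha^t(K\cap P_\lambda^{-1}\{u\})=0$ and $S(\lambda,u)<\infty$. Given $\epsilon>0$, cover this compact section by the interiors of finitely many distinct cubes $Q_i\in\Q_{j_i}$ with $\sum_i2^{-j_it}<\epsilon$. The part of $K$ outside these interiors projects onto a compact set which misses $u$. So the cubes cover $K\cap P_\lambda^{-1}(B(u,\delta))$ for all small $\delta$, and therefore
\begin{align*}
D(P_{\lambda\sharp}\mu,u)&\le\sum_iD(P_{\lambda\sharp}\mu_{Q_i},u)\\
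&\le\Big(\sum_i2^{-j_it}\Big)^{1/2}\Big(\sum_i2^{j_it}D(P_{\lambda\sharp}\mu_{Q_i},u)^2\Big)^{1/2}\le\sqrt{\epsilon S(\lambda,u)}.
\end{align*}
As $\epsilon$ is arbitrary, $D(P_{\lambda\sharp}\mu,u)=0$.
\end{proof}

\begin{rem}
The $L^p$ version, $1<p<\infty$, of \cite[Theorem 1.1]{M6} has the same proof. Replace the squares in $E$ and $S$ by $p$-th powers and the weight $2^{jt}$ in $S$ by $2^{jt(p-1)}$. The exponent in \eqref{scale} becomes $m+p(s-m)$, the bound in \eqref{sum} becomes $2^{-j(p-1)(s-m)}$, and H\"older's inequality takes the place of Cauchy--Schwarz.
\end{rem}

\section{Sets without positive lower density}\label{nodensity}

The lower density served only to count the cubes in \eqref{sum}. Without it there may be many more cubes, but then most of them carry little mass. We shall apply the hypothesis to a sum of many translates of such a light piece. Since $E$ is translation invariant and the derivatives of finitely many measures add almost everywhere, we have
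\begin{equation}\label{super}
E(\sigma)\ge NE(\nu)\quad\text{if $\sigma$ is a sum of $N$ translates of $\nu$.}
\end{equation}

\begin{thm}\label{general}
Theorem \ref{main} remains true when the assumption $\theta^s_*(A,x)>0$ is omitted.
\end{thm}

\begin{proof}
Decompose $A$ as before, requiring only the right inequality in \eqref{reg}. Then $\mu$ is still $s$-Frostman. Take $N_Q$ and $\sigma_Q$ from Lemma \ref{translates} below. By \eqref{super} and \eqref{scale},
$$E(\mu_Q)\le N_Q^{-1}E(\sigma_Q)\lesssim N_Q^{-1}2^{-j(2s-m)}.$$
Summing over the cubes $Q\in\Q_j$ with $\mu(Q)>0$ we recover \eqref{sum}, and the rest of the proof is unchanged.
\end{proof}

\begin{lm}\label{translates}
Let $0<s\le n$ and let $\mu\in\mathcal M(\Rn)$ be $s$-Frostman. For each $j\ge0$ and each $Q\in\Q_j$ with $\mu(Q)>0$ there is a sum $\sigma_Q$ of $N_Q\ge1$ translates of $\mu_Q$ such that
\begin{itemize}
\item[(i)] $\sigma_Q$ is $s$-Frostman with constant $\lesssim1$ and is supported in a ball of radius $\lesssim2^{-j}$;
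\item[(ii)] $\sum_{Q\in\Q_j,\,\mu(Q)>0}N_Q^{-1}\lesssim2^{js}$.
\end{itemize}
The implicit constants depend only on $n$, $s$ and $\mu$.
\end{lm}

\begin{proof}
If $s=n$, take $N_Q=1$. Let $s<n$ and normalize the Frostman constant of $\mu$ to be $1$. The cube $Q$ lies in a ball $B(a,\rho)$ with $\rho=\sqrt n\,2^{-j}$. Let $N=N_Q\ge1$ be the integer part of $\rho^s/\mu(Q)$. Then $N^{-1}\le2\rho^{-s}\mu(Q)$, and (ii) follows from the bounded overlap of the cubes.

With $T(x)=(x-a)/\rho$, the measure $\nu=\rho^{-s}T_\sharp\mu_Q\in\mathcal M(B(0,1))$ is $s$-Frostman with constant $1$ and has mass at most $1/N$. Choose $z_1,\dots,z_N$ independently and uniformly in $B(0,1)$, and let $\sigma$ be the sum of the translates of $\nu$ by these vectors. It is supported in $B(0,2)$ and has mass at most $1$. We show that with positive probability $\sigma$ is $s$-Frostman with a constant depending only on $n$ and $s$. Then $\sigma_Q=\rho^s(T^{-1})_\sharp\sigma$ satisfies (i).

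We use Chernoff's exponential moment method. Fix a ball $B$ of radius $r<1$, and put $q=r^{s-n}>1$ and $X_i=r^{-s}\nu(B-z_i)$. Then $0\le X_i\le1$, and Fubini's theorem gives $\mathbb EX_i\le r^{n-s}\nu(\Rn)\le1/(qN)$. By convexity $q^{X_i}\le1+qX_i$, so
$$\mathbb E\,q^{X_1+\dots+X_N}\le(1+1/N)^N\le e.$$
By Markov's inequality, for every $L\geq1$,
$$\mathbb P(\sigma(B)>Lr^s)\le e\,r^{(n-s)L}.$$
For each integer $l\ge1$ fix at most $c(n)2^{ln}$ balls of radius $2^{-l}$ such that every ball of radius $2^{-l-2}$ meeting $B(0,2)$ lies in one of them. Choose $L=L(n,s)$ so large that
$$\sum_{l\ge1}c(n)2^{ln}\,e\,2^{-l(n-s)L}<1.$$
With positive probability all the fixed balls then satisfy $\sigma(B)\le L2^{-ls}$. In that case $\sigma(B(x,r))\le L(8r)^s$ for all $x$ and all $r\le1/8$. For $r>1/8$ the same bound holds because $\sigma(\Rn)\le1$.
\end{proof}

Next we treat products, as in \cite[Theorem 3.4]{M5}. The projections $P_\lambda$ now map $\Rn\times\R^p$ onto $\R^m$.

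\begin{thm}\label{product}
Let $s,t>0$, $s+t>m$ and $C<\infty$. Assume that \eqref{hyp} holds for $\mu\times\nu$ whenever $\mu$ and $\nu$ are $s$- and $t$-Frostman measures with constant $1$ in the unit balls of $\Rn$ and $\R^p$. Let $A\subset\Rn$ and $B\subset\R^p$ be measurable with positive and finite $\Ha^s$ and $\Ha^t$ measure, respectively. Then
\begin{equation}\label{p1}
\dim(A\times B)\cap P_\lambda^{-1}\{P_\lambda(x,y)\}\ge s+t-m
\end{equation}
for $\Ha^s\times\Ha^t\times\omega$ almost all $(x,y,\lambda)\in A\times B\times\Lambda$, and
\begin{equation}\label{p2}
\Le^m(\{u:\dim(A\times B)\cap P_\lambda^{-1}\{u\}\ge s+t-m\})>0
\end{equation}
for $\omega$ almost all $\lambda$. If $\theta^s_*(A,x)>0$ for every $x\in A$, or $\theta^t_*(B,y)>0$ for every $y\in B$, then both statements hold with $=$ in place of $\ge$.
\end{thm}

\begin{proof}
As above, it suffices to consider Frostman measures $\mu$ and $\nu$ obtained by restricting $\Ha^s$ and $\Ha^t$ to compact subsets of $A$ and $B$. The cubes of generation $j$ in $\Rn\times\R^p$ are the products $Q\times R$ of those in the factors. Apply Lemma \ref{translates} to $\mu$ and to $\nu$. Then $\sigma_Q\times\sigma_R$ is a sum of $N_QN_R$ translates of $\mu_Q\times\nu_R$. Rescaling both factors by the same ratio, as in \eqref{scale}, we find that $P_{\lambda\sharp}(\mu\times\nu)\ll\Le^m$ for almost all $\lambda$ and that
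$$N_QN_R\,E(\mu_Q\times\nu_R)\le E(\sigma_Q\times\sigma_R)\lesssim2^{-j(2s+2t-m)}.$$
Hence $\sum_{Q,R}E(\mu_Q\times\nu_R)\lesssim2^{-j(s+t-m)}$, and Lemma \ref{cs} gives \eqref{p1}.

Suppose, say, that $\theta^s_*(A,x)>0$ for every $x\in A$. Then $A$ is a countable union of sets $A_k$ on each of which the left inequality in \eqref{reg} holds with some $b>0$. Each $A_k$ can be covered by $\lesssim r^{-s}$ balls of radius $r$, for every $0<r\le1$. Multiplying each ball in a cover of $B$ by such a cover of $A_k$ with the same radius shows that $\Ha^{s+t}(A_k\times B)<\infty$. The argument for the upper bound in Theorem \ref{main}, applied to each $A_k\times B$, now gives equality in \eqref{p1}. In either form, \eqref{p2} follows from \eqref{p1} by absolute continuity.
\end{proof}

\section{Intersections}\label{intersections}

Let $n\ge2$ and let $\theta_n$ be the Haar probability measure on the orthogonal group $O(n)$. Theorem \ref{product} gives the intersection theorem of \cite[Theorem 4.1]{M5} and \cite[Theorem 1.3]{M6}. The reduction to spherical averages below is the one used in those papers, except that we do not have to trace any constants through the Fourier estimates.

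\begin{thm}\label{inter}
Let $s,t>0$ and $s+(n-1)t/n>n$. Let $A,B\subset\Rn$ be measurable with positive and finite $\Ha^s$ and $\Ha^t$ measure, respectively. Then
$$\dim A\cap(g(B-y)+x)\ge s+t-n$$
for $\Ha^s\times\Ha^t\times\theta_n$ almost all $(x,y,g)\in A\times B\times O(n)$, and
$$\Le^n(\{z:\dim A\cap(g(B)+z)\ge s+t-n\})>0$$
for $\theta_n$ almost all $g$. If one of the two sets has positive lower density at each of its points, both statements hold with $=$ in place of $\ge$.
\end{thm}

\begin{proof}
Consider the projections $P_g(x,y)=(x-g(y))/\sqrt2$ with $\omega=\theta_n$. On the plane $P_g^{-1}\{z/\sqrt2\}$ the map $(x,y)\mapsto x$ is a similarity, and it takes the section of $A\times B$ onto $A\cap(g(B)+z)$. So we only have to verify the hypothesis of Theorem \ref{product}.

Let $\mu,\nu\in\mathcal M(B(0,1))$ be $s$- and $t$-Frostman with constant $1$, and choose $\beta$ with $n-s<\beta<(n-1)t/n$. Then there is a finite constant $C(\nu,\beta)$ such that
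$$\int_{S^{n-1}}|\widehat\nu(rv)|^2\,d\Ha^{n-1}v\le C(\nu,\beta)r^{-\beta}\quad\text{for }r>0.$$
For $n/2<t<n$ this is \cite[Theorem 2.8]{DZ}, due to Wolff \cite{W} when $n=2$, and the case $t=n$ follows by decreasing $t$. For $t\le n/2$ it follows from \cite{M2}, where the estimate is proved for $\beta<\min\{t,(n-1)/2\}$. The Fourier transform of $P_{g\sharp}(\mu\times\nu)$ at $\sqrt2\,\xi$ is $\widehat\mu(\xi)\widehat\nu(-g^{-1}\xi)$, and
\begin{align*}
\iint|\widehat\mu(\xi)\widehat\nu(-g^{-1}\xi)|^2\,d\xi\,d\theta_ng&\lesssim\int|\widehat\mu(\xi)|^2|\xi|^{-\beta}\,d\xi\\
&=c\iint|x-y|^{\beta-n}\,d\mu x\,d\mu y<\infty,
\end{align*}
by the Fourier formula for the energy, \cite[Theorem 3.10]{M4}, and because $0<n-\beta<s$. By Plancherel's theorem $P_{g\sharp}(\mu\times\nu)\ll\Le^n$ for almost all $g$, and $E(\mu\times\nu)<\infty$.

The bound is automatically uniform. Otherwise there would be pairs $\mu_k,\nu_k$ as above with $E(\mu_k\times\nu_k)\ge k16^k$. Then $\mu=\sum_{k\ge1}2^{-k}\mu_k$ and $\nu=\sum_{k\ge1}2^{-k}\nu_k$ would form another such pair, with $E(\mu\times\nu)\ge k$ for all $k$.
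\end{proof}

\begin{rem}
In the arXiv version of \cite{M5} the equalities in Theorems \ref{product} and \ref{inter} are stated for sets having positive lower density almost everywhere. By the above, they hold in that case once a suitable null set has been deleted from $A$. Some such deletion is necessary. Let $s,t<n$ and $s+t-n<d<\min\{s,t\}$. Falconer's sets with large intersection \cite{F} include a Borel set $Z$ of dimension $d$ with $\dim Z\cap(g(Z)+z)=d$ for all $g$ and $z$. Adding $Z$ to $A$ and to $B$ preserves the almost everywhere hypotheses, but makes every intersection have dimension at least $d$. This issue does not arise in Theorem \ref{main}.
\end{rem}

\end{document}
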